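\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G_n}
\newcommand{\WW}{\mathbb W}
\newcommand{\XX}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Law}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\off}{1_{\{0\}^c}}

\begin{document}

\title[A short proof of BvM for compound Poisson processes]{A short proof of the Bernstein--von Mises theorem for compound Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a periodic compound Poisson process with L\'evy density $\nu$, observed at times $\Delta,2\Delta,\dots,n\Delta$, and a uniform wavelet series prior for $\log\nu$. Nickl and S\"ohl proved that the resulting posterior distribution satisfies a Bernstein--von Mises theorem in multi-scale spaces. We give a short and elementary proof. A single expansion of the log-likelihood, valid on the whole support of the prior and with stochastic remainder bounded through the Kolmogorov--Smirnov statistic, shows that the posterior of $\log\nu$ is close in total variation to an explicit normal law. The multi-scale theorem, the contraction rate in uniform norm and the limit theorems for distribution functions are read off from that law. The argument needs H\"older regularity $s>3/2$ instead of $s>5/2$, and weights growing faster than $\sqrt l$ instead of $l^4$.
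\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a compound Poisson process is sampled at a fixed distance $\Delta$, each increment is the sum of an unknown number of jumps, and recovering the L\'evy measure $\nu$ is a non-linear inverse problem known as `decompounding' \cite{BG03}. Frequentist limit theorems and information bounds for this and related problems can be found in \cite{NR12,T15,Co18}. Nickl and S\"ohl \cite{NS19} showed that, in the periodic case, Bayesian inference based on a wavelet series prior attains these bounds. Their main result is a Bernstein--von Mises theorem in the multi-scale spaces of Castillo and Nickl \cite{CN14}, and it is accompanied by a contraction rate in uniform norm.

The proof in \cite{NS19}, which to our knowledge is the only one available, follows the Laplace transform method of \cite{CN14,C14,CR15}. The posterior is first localised, at a sub-optimal rate, by tests built from a spectral estimator. Each wavelet coefficient is then treated by a change of variables in a least favourable direction, which requires five derivatives of the likelihood and entropy bounds for a number of empirical processes. The uniform contraction rate has to be obtained first, in order to control a bias term. An alternative to Laplace transforms, based on Stein's method, has recently been developed by Rosa \cite{R26} and applied to white noise and histogram models.

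In the present article we use instead that the prior is \emph{flat} on a set of dimension $D\approx n^{1/(2s+1)}$, and we approximate the posterior density itself. Three observations make this short. First, the law of an increment is proportional to $\delta_0+q_\nu$ for a positive function $q_\nu$, so that the observations form an exponential family with natural parameter $\log q_\nu$. Second, Parseval's identity shows that the $L^2$-distance from $\log q_\nu$ to its true value is comparable to that from $\log\nu$ to its true value, on the whole support of the prior. Third, the error made in linearising $\log\nu\mapsto\log q_\nu$ is quadratically small in variation norm, so that one integration by parts bounds its contribution to the likelihood, for all $\nu$ at once. The resulting expansion both localises the posterior and identifies its Gaussian shape. No tests, entropy bounds or changes of variables are needed. Apart from textbook properties of wavelets we only use Bernstein's inequality and the tightness of the Kolmogorov--Smirnov statistic, and no result of \cite{NS19} is assumed.

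Normal approximation of posteriors in growing dimension, and its use for functionals, is a well-established idea; see \cite{G00,BG09,B11,PS15,L17,K25}. We follow the classical pattern of those papers but do not appeal to their theorems. Stability estimates for decompounding have been obtained in \cite{GMM20} for integer-valued jumps, and in \cite{Ng26} for trigonometric moments when the intensity is below $\pi/2$. From \cite{NS19} we take the form of the score operator and of the influence functions, the role of the bound $\Delta\lambda<\pi$ on the intensity $\lambda$, and the idea of bounding the bias by freezing a smooth factor on the support of a wavelet. What we need of these is proved below.

Section~\ref{sec:model} describes the model and the prior, and Section~\ref{sec:results} contains the results. In Section~\ref{sec:proofs} we state the normal approximation and deduce the main theorems from it. The approximation is proved in Section~\ref{sec:tv}, and two auxiliary lemmas in Sections~\ref{sec:bias} and~\ref{sec:max}.

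\section{Model and prior}\label{sec:model}

\subsection{Basic definitions}

Let $I=(-1/2,1/2]$ with addition modulo one. Convolutions, the spaces $C(I)$, $C^1(I)$ and the H\"older spaces $C^s(I)$ are all periodic. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(I,dx)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$, and $\F w(k)=\int_Ie^{2\pi ikx}w(x)dx$, $k\in\mathbb Z$. For $w\in C^1(I)$ we set
\[
\|w\|_{1,p}=\|w\|_p+\|w'\|_p .
\]
An integrable function is identified with the measure of which it is the Lebesgue density. The constants $c,C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on the true parameter, the wavelet basis and the fixed constants of the model and prior, never on $n$.

Let $(Y_t)$ be a compound Poisson process on $I$ with positive L\'evy density $\nu\in C(I)$, so that jumps occur at rate $\lambda=\int_I\nu$ and have density $\nu/\lambda$. The data $X=(X_1,\dots,X_n)$ are the increments $X_i=Y_{i\Delta}-Y_{(i-1)\Delta}$. They are i.i.d.\ with law
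\begin{equation}\label{law}
\PP_\nu=e^{-\Delta\lambda}(\delta_0+q_\nu),\qquad q_\nu=\sum_{m\ge1}\frac{(\Delta\nu)^{*m}}{m!}.
\end{equation}
The series shows that $q_\nu\in C^1(I)$ if $\nu\in C^1(I)$, and that
\begin{equation}\label{qprop}
\Delta\nu\le q_\nu\le e^{\Delta\|\nu\|_\infty},\qquad 1+\F q_\nu(k)=e^{\Delta\F\nu(k)},\quad k\in\mathbb Z.
\end{equation}

\subsection{Likelihood, prior and posterior}

With dominating measure $\delta_0+dx$ the log-likelihood is
\[
\ell_n(\nu)=-n\Delta\lambda+\sum_{i:X_i\ne0}\log q_\nu(X_i).
\]
Fix $s>3/2$. Let $\psi_{-1,0}=1$ and $\psi_{lk}$, $l\ge0$, $0\le k<2^l$, be a periodised Daubechies orthonormal basis of $L^2$ of regularity greater than $s$. Let $V_J\subset C^1(I)$ be the span of the $2^J$ functions with $l<J$, and $P_J$ the orthogonal projector onto $V_J$. We use the following standard facts (see Chapter~4 in \cite{GN16}). Each $\psi_{lk}$ is $O(2^{l/2})$ and is supported in an arc of length $O(2^{-l})$, and each point lies in $O(1)$ of the arcs of a given level. The kernel $K_J(x,y)$ of $P_J$ is $O(2^J)$ and vanishes if $x$ and $y$ are more than $C2^{-J}$ apart. Finally, for $h\in V_J$ and fixed $g\in C^s(I)$,
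\begin{align}
\|h\|_\infty&\lesssim2^{J/2}\|h\|_2, & \|h'\|_2&\lesssim2^J\|h\|_2,\label{inverse}\\
\|g-P_Jg\|_\infty&\lesssim2^{-Js}, & \|(g-P_Jg)'\|_2&\lesssim2^{-J(s-1)}.\label{direct}
\end{align}

The prior $\Pi$ of \cite{NS19} is the law of $\nu=e^v$, where $v$ is uniformly distributed on
\begin{equation}\label{prior}
V_{B,J}=\big\{v\in V_J:|\langle v,\psi_{lk}\rangle|<Ba_l\text{ for all }l<J,\,k\big\},\qquad a_l=\frac{2^{-l}}{l^2+1}.
\end{equation}
Here $B>0$ is fixed and $2^J\approx n^{1/(2s+1)}$. Under the posterior $\Pi(\cdot|X)$ the function $v$ thus has Lebesgue density proportional to $e^{\ell_n(e^v)}$ on $V_{B,J}$.

\begin{assumption}\label{ass}
The data are generated by a strictly positive L\'evy density $\nu_0=e^{v_0}\in C^s(I)$, $s>3/2$. There is $\gamma>0$ such that $|\langle v_0,\psi_{lk}\rangle|\le(B-\gamma)a_l$ for all $l,k$. Moreover $\Delta\int_Ie^v<\pi$ for all $v\in V_{B,J}$ and all $J$.
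\end{assumption}

With $s>5/2$ this is the standing assumption of \cite{NS19}. We write $\PP_0,q_0,\lambda_0$ for the objects attached to $\nu_0$, and $v_{0,J}=P_Jv_0$. Since $\sum_l2^{l/2}a_l<\infty$, the sets $V_{B,J}$ are uniformly bounded in $L^\infty$, and (\ref{qprop}) gives
\begin{equation}\label{bounded}
c\le\nu\le C,\quad c\le q_\nu\le C\qquad\text{whenever }\log\nu\in V_{B,J}\cup\{v_0\}.
\end{equation}
Also $v_{0,J}+\gamma/2\in V_{B,J}$ because $a_{-1}=1$. Letting $J\to\infty$ we obtain
\begin{equation}\label{gap}
\Delta\lambda_0\le\pi e^{-\gamma/2}<\pi.
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Supremum norm contraction rates}

The first result is proved in \cite[Section~3.1]{NS19} with $(\log n)^\kappa$, $\kappa>3$, in place of $C_n\sqrt{\log n}$. For us it is a by-product, and it is not used in the proof of the multi-scale theorem.

\begin{theorem}\label{thm:sup}
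Under Assumption~\ref{ass}, for every sequence $C_n\to\infty$,
\[
\Pi\big(\nu:\|\nu-\nu_0\|_\infty>C_nn^{-s/(2s+1)}\sqrt{\log n}\,\big|\,X\big)\to0\quad\text{in probability.}
\]
\end{theorem}

\subsection{The score operator and the influence functions}

Let $\HH$ be the Hilbert space of functions in $L^2(\PP_0)$ with mean zero. Put $\sigma=\Delta\nu_0$ and define, for $w,h\in L^2$,
\[
w^\circ=w\off-\int_Iw\off\,d\PP_0,\qquad Tw=\frac{w+q_0*w}{q_0},\qquad Ah=\big(T(\sigma h)\big)^\circ .
\]
By (\ref{law}) the measure $T(\sigma h)\off\PP_0$ equals $(\sigma h)*\PP_0$. Its total mass is $\int_I\sigma h$, and so
\begin{equation}\label{score}
(Ah)\,\PP_0=\Big(\sigma h-\delta_0\int_I\sigma h\Big)*\PP_0 .
\end{equation}
Thus $A$ is the score operator $A_{\nu_0}$ of \cite[Section~3.2]{NS19}. The finite signed measure $\pi_0=e^{\Delta\lambda_0}\sum_{m\ge0}(-\sigma)^{*m}/m!$ satisfies $\PP_0*\pi_0=\delta_0$, as one sees from the Fourier coefficients. For $\psi\in C(I)$ set
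\[
\psi^\sharp(x)=\frac1\Delta\int_I(\psi\off)(x+y)\,d\pi_0(y).
\]
This is the efficient influence function for $\int_I\psi\nu$, written $(A_{\nu_0}^*)^{-1}[\psi\off]$ in \cite{NS19}.

\begin{lemma}\label{lem:score}
a) The maps $w\mapsto w^\circ$ and $A$ are isomorphisms from $L^2$ onto $\HH$, and $\|Ah\|_\infty\lesssim\|h\|_\infty$.

b) For $\psi\in C(I)$ we have $\psi^\sharp\in\HH$, $\|\psi^\sharp\|_\infty\lesssim\|\psi\|_\infty$, $\|\psi^\sharp\|_\HH\lesssim\|\psi\|_2$ and
\begin{equation}\label{dual}
\langle Ah,\psi^\sharp\rangle_\HH=\langle\nu_0h,\psi\rangle,\qquad h\in L^2.
\end{equation}
\end{lemma}

\begin{proof}
a) The measure $\PP_0$ has an atom at $0$, and elsewhere a density bounded above and away from zero. Hence $w\mapsto w^\circ$ is bounded and has the bounded inverse $F\mapsto F-F(0)$. Multiplication by $\sigma$ and by $1/q_0$ are isomorphisms of $L^2$. So is $w\mapsto w+q_0*w$, whose Fourier multiplier $e^{\F\sigma(k)}$ has modulus in $[e^{-\pi},e^\pi]$. All these maps are bounded for the uniform norm.

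b) The uniform bound holds because $\pi_0$ is finite. For every finite signed measure $\kappa$,
\[
\int_I\psi^\sharp\,d(\kappa*\PP_0)=\frac1\Delta\int_I\psi\off\,d(\kappa*\PP_0*\pi_0)=\frac1\Delta\int_I\psi\off\,d\kappa .
\]
The choice $\kappa=\delta_0$ shows that $\psi^\sharp\in\HH$, and the choice in (\ref{score}) gives (\ref{dual}). Taking $h=A^{-1}\psi^\sharp$ in (\ref{dual}) yields $\|\psi^\sharp\|_\HH\lesssim\|\psi\|_2$.
\end{proof}

\subsection{The multi-scale Bernstein--von Mises theorem}

For positive weights $\omega=(\omega_l)$ tending to infinity and an array $x=(x_{lk})$ let
\[
\|x\|_{\M(\omega)}=\sup_l\omega_l^{-1}\max_k|x_{lk}|.
\]
The arrays with $\omega_l^{-1}\max_k|x_{lk}|\to0$ form a separable Banach space $\M_0(\omega)$ for this norm. We regard a function in $L^2$ as an element of $\M_0(\omega)$ through its wavelet coefficients. As in \cite[Section~3.3]{NS19} the posterior is centred at the array $\hat\nu$ given by
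\[
\hat\nu_{lk}=\langle\nu_0,\psi_{lk}\rangle+\frac1n\sum_{i=1}^n\psi_{lk}^\sharp(X_i)\quad(l<J),\qquad\hat\nu_{lk}=0\quad(l\ge J).
\]
Let $\WW$ be an isonormal process on $\HH$, that is, a centred Gaussian process with $E\,\WW(F)\WW(G)=\langle F,G\rangle_\HH$, which we take to be independent of the data. Let $\mathcal N_{\nu_0}$ be the law of the array $\XX=(\WW(\psi^\sharp_{lk}))$. For laws $\kappa,\kappa'$ on a metric space $S$, the bounded Lipschitz distance $\beta_S(\kappa,\kappa')$ is the supremum of $|\int\Phi\,d(\kappa-\kappa')|$ over all $\Phi:S\to\mathbb R$ with $\sup|\Phi|+\operatorname{Lip}(\Phi)\le1$.

\begin{theorem}\label{thm:bvm}
Let Assumption~\ref{ass} hold and let $\omega_l/\sqrt l\to\infty$. Then $\XX\in\M_0(\omega)$ almost surely and, for $\nu\sim\Pi(\cdot|X)$,
\[
\beta_{\M_0(\omega)}\Big(\Law\big(\sqrt n(\nu-\hat\nu)\,|\,X\big),\mathcal N_{\nu_0}\Big)\to0\quad\text{in probability.}
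\]
\end{theorem}

The main theorem of \cite{NS19} is the case $s>5/2$, $\omega_l/l^4\uparrow\infty$.

\subsection{Functionals of the L\'evy measure}

As in \cite{CN14,NS19}, limit theorems for distribution functions follow by integration. Define
\[
(Lx)(t)=\sum_{l,k}x_{lk}\int_{-1/2}^t\psi_{lk},\qquad t\in I.
\]
For $l\ge0$ the integral is $O(2^{-l/2})$, and it vanishes unless the arc supporting $\psi_{lk}$ contains $t$ or $1/2$. So $L$ is bounded from $\M_0(\omega)$ to $L^\infty$ for $\omega_l=l+2$. By Parseval's identity $V=L\nu$ is the function $t\mapsto\int_{-1/2}^t\nu$. In particular $V(\frac12)=\lambda$, and $M=V/V(\frac12)$ is the distribution function of the jumps. Define $\hat V,\hat M$ from $\hat\nu$, and $V_0,M_0$ from $\nu_0$, in the same way, and put $L_0G=(G-M_0G(\frac12))/\lambda_0$.

\begin{theorem}\label{thm:cdf}
Under Assumption~\ref{ass}, the posterior laws of $\sqrt n(V-\hat V)$, $\sqrt n(\lambda-\hat V(\frac12))$ and $\sqrt n(M-\hat M)$ converge in probability, for $\beta_{L^\infty}$, $\beta_{\mathbb R}$ and $\beta_{L^\infty}$, to the laws of $L\XX$, $(L\XX)(\frac12)$ and $L_0L\XX$, respectively.
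\end{theorem}

\begin{proof}
The first two limits are images of the limit in Theorem~\ref{thm:bvm} under bounded linear maps. Under the joint law of $(X,\nu)$ the function $G=\sqrt n(V-\hat V)$ is therefore $O_P(1)$ in $L^\infty$. By Theorem~\ref{thm:sup}, $V$ and hence $\hat V$ tend uniformly to $V_0$ in probability. Thus $\sqrt n(M-\hat M)=(G-\hat MG(\frac12))/V(\frac12)=L_0G+o_P(1)$, which gives the third limit.
\end{proof}

\subsection{Concluding remarks}

\textbf{Smoothness:} The condition $s>3/2$ is needed once, to make the error in (\ref{local}) tend to zero. All other steps work for $s>1$. We do not know whether the threshold $3/2$ can be lowered.

\smallskip

\textbf{Shape of the prior:} Apart from (\ref{gap}), the proofs use only that the set $V_{B,J}$ is bounded in $L^\infty$, respects the bound on the intensity, and contains the $L^2$-ball in $V_J$ of radius $\sqrt{2^J/n}\,\log n$ about $v_{0,J}$. Its product structure and its convexity play no role.

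\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Normal approximation of the posterior distribution}

From now on Assumption~\ref{ass} is in force, and we write
\[
D=2^J,\qquad\eps=\sqrt{D/n}\approx D^{-s},\qquad b=v_0-v_{0,J}.
\]
Note that $D^2/\sqrt n\approx D^{3/2-s}$ tends to zero like a power of $n$. By (\ref{direct}),
\begin{equation}\label{b}
P_Jb=0,\qquad\|b\|_\infty\lesssim\eps,\qquad\|b'\|_2\lesssim D\eps,\qquad\|\nu_0-P_J\nu_0\|_\infty\lesssim\eps .
\end{equation}
Let $Q$ be the orthogonal projector of $\HH$ onto $\HH_J=AV_J$. The spaces $V_J$ increase and have dense union in $L^2$, so Lemma~\ref{lem:score}a) and (\ref{inverse}) give, for $F\in\HH$,
\begin{equation}\label{Q}
\|QF-F\|_\HH\to0\quad(n\to\infty),\qquad\|QF\|_\infty\lesssim\sqrt D\,\|F\|_\HH .
\end{equation}
Let $\GG=n^{-1/2}\sum_{i=1}^n(\delta_{X_i}-\PP_0)$, and write $\GG(F)=\int F\,d\GG$. With an orthonormal basis $e_1,\dots,e_D$ of $\HH_J$ we define three elements of $\HH_J$, the score, a standard normal vector and the bias:
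\[
S_n=\sum_{j=1}^D\GG(e_j)e_j,\qquad W_n=\sum_{j=1}^D\WW(e_j)e_j,\qquad\theta_n=\sqrt n\,QAb .
\]
Our substitute for a posterior draw is $\bar\nu=e^{\bar v}$, where
\begin{equation}\label{hbar}
\bar v=v_{0,J}+\bar h,\qquad\bar h=n^{-1/2}A^{-1}(S_n+W_n+\theta_n)\in V_J .
\end{equation}
We write $\|\kappa-\kappa'\|_{TV}=\sup_E|\kappa(E)-\kappa'(E)|$. The next result is proved in Section~\ref{sec:tv}.

\begin{proposition}\label{prop:tv}
For $e^v\sim\Pi(\cdot|X)$ we have $\|\Law(v|X)-\Law(\bar v|X)\|_{TV}\to0$ in probability.
\end{proposition}

It thus suffices to study $\bar\nu$. In what follows $P$, $E$, $O_P$ and $o_P$ refer to the joint law of the data and $\WW$. Since $E\|S_n\|_\HH^2=E\|W_n\|_\HH^2=D$ and $\|\theta_n\|_\HH^2\lesssim n\|b\|_2^2\lesssim D$, we have
\begin{equation}\label{hsize}
E\|\bar h\|_2^2\lesssim\eps^2 .
\end{equation}
Moreover (\ref{dual}) gives the exact representation
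\begin{equation}\label{rep}
\sqrt n\,\langle\nu_0\bar h,\psi\rangle=\GG(Q\psi^\sharp)+\WW(Q\psi^\sharp)+\langle\theta_n,\psi^\sharp\rangle_\HH,\qquad\psi\in C(I).
\end{equation}
The terms on the right are controlled by two lemmas, proved in Sections~\ref{sec:bias} and~\ref{sec:max}. The first gains a factor $1/D$ over the trivial bound for the bias. The second is a union bound of the kind used in \cite{CN14}.

\begin{lemma}\label{lem:bias}
We have $\|\theta_n\|_\HH+\sqrt n\,\|P_J(\nu_0b)\|_2\lesssim D^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $F_{lk}\in\HH$ be non-random functions, possibly depending on $n$, such that $\|F_{lk}\|_\HH\lesssim1$ uniformly in $n,l,k$. Let $U=\WW$ or $U=\GG$. In the second case assume also that $\sup_{l,k}\|F_{lk}\|_\infty\lesssim\sqrt D$, and that $F_{lk}\in\HH_J$ for $l\ge J$. Then
\[
\sup_{l,k}\frac{|U(F_{lk})|}{\sqrt{l+2}}=O_P(1).
\]
If in addition $\|F_{lk}\|_\HH\to0$ as $n\to\infty$ for all fixed $l,k$, and $\omega_l/\sqrt l\to\infty$, then $\|(U(F_{lk}))\|_{\M(\omega)}=o_P(1)$.
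\end{lemma}

\subsection{Proof of Theorem \ref{thm:sup}}

Take $\psi=\psi_{lk}/\nu_0$ in (\ref{rep}). By Lemma~\ref{lem:score}b) and (\ref{Q}), Lemma~\ref{lem:max} applies to the first two terms, and the third is $O(D^{-1/2})$ by Lemma~\ref{lem:bias}. Hence $\max_{l<J,k}|\langle\bar h,\psi_{lk}\rangle|=O_P(\sqrt{J/n})$, and
\[
\|\bar v-v_0\|_\infty\lesssim\|b\|_\infty+\sum_{l<J}2^{l/2}\max_k|\langle\bar h,\psi_{lk}\rangle|=O_P\big(\eps\sqrt{\log n}\big).
\]
This rate tends to zero, so it also holds for $\|\bar\nu-\nu_0\|_\infty$. As $\eps\approx n^{-s/(2s+1)}$, the theorem follows from Markov's inequality and Proposition~\ref{prop:tv}.\qed

\subsection{Proof of Theorem \ref{thm:bvm}}

Lemma~\ref{lem:max} with $F_{lk}=\psi_{lk}^\sharp$ shows that $\sup_{l,k}|\XX_{lk}|/\sqrt{l+2}$ is finite, and hence $\XX\in\M_0(\omega)$, almost surely. Since $\XX$ is independent of $X$, the distance in the theorem is at most
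\[
2\|\Law(v|X)-\Law(\bar v|X)\|_{TV}+E\big[\,2\wedge\|\sqrt n(\bar\nu-\hat\nu)-\XX\|_{\M(\omega)}\,\big|\,X\big].
\]
By Proposition~\ref{prop:tv} it remains to show that $\|\sqrt n(\bar\nu-\hat\nu)-\XX\|_{\M(\omega)}=o_P(1)$. Put $\bar u=\bar v-v_0=\bar h-b$, so that $\bar\nu=\nu_0+\nu_0\bar h-\nu_0b+\nu_0(e^{\bar u}-1-\bar u)$. By (\ref{rep}) and the definition of $\hat\nu$,
\begin{align*}
\sqrt n(\bar\nu-\hat\nu)_{lk}-\XX_{lk}
&=\WW\big(Q\psi_{lk}^\sharp-\psi_{lk}^\sharp\big)+\GG\big(Q\psi_{lk}^\sharp-1_{\{l<J\}}\psi_{lk}^\sharp\big)+\langle\theta_n,\psi_{lk}^\sharp\rangle_\HH\\
&\quad+\sqrt n\,\langle\nu_0-P_J\nu_0-\nu_0b,\psi_{lk}\rangle+\sqrt n\,\langle\nu_0(e^{\bar u}-1-\bar u),\psi_{lk}\rangle .
\end{align*}
We check that each of the five arrays is $o_P(1)$ for $\|\cdot\|_{\M(\omega)}$, noting that $\inf_l\omega_l>0$.

The first two are covered by Lemma~\ref{lem:max}. Its hypotheses follow from (\ref{Q}) and from the bounds $\|\psi_{lk}^\sharp\|_\HH\lesssim1$ and $\|\psi^\sharp_{lk}\|_\infty\lesssim2^{l/2}$ of Lemma~\ref{lem:score}b). The entries of the third are uniformly $O(D^{-1/2})$ by Lemma~\ref{lem:bias}.

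For $l<J$ the entries of the fourth array equal $-\sqrt n\langle P_J(\nu_0b),\psi_{lk}\rangle$, which is $O(D^{-1/2})$ by the same lemma. For $l\ge J$, (\ref{b}) bounds them by $C\sqrt n\,\eps\|\psi_{lk}\|_1\lesssim\sqrt D\,2^{-l/2}\le1$, and this suffices because $\inf_{l\ge J}\omega_l\to\infty$.

Finally (\ref{hsize}), (\ref{b}) and (\ref{inverse}) give $\|\bar u\|_2=O_P(\eps)$ and $\|\bar u\|_\infty=O_P(\sqrt D\eps)=o_P(1)$. On the event $\|\bar u\|_\infty\le1$, all entries of the fifth array are bounded by
\[
C\sqrt n\,\|\bar u\|_\infty\|\bar u\|_2=O_P(D^{3/2}/\sqrt n)=o_P(1).
\]
This completes the proof.\qed

\section{Proof of Proposition \ref{prop:tv}}\label{sec:tv}

For $v\in V_{B,J}$ and $\nu=e^v$ we use the notation
\[
h=v-v_{0,J},\qquad u=v-v_0=h-b,\qquad f=\log(q_\nu/q_0),\qquad R=f-T(\sigma u).
\]
These functions belong to $C^1(I)$. All estimates in this section are uniform in $v\in V_{B,J}$.

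\subsection{Stability and linearisation}

\begin{lemma}\label{lem:lin}
We have $\|f\|_2\approx\|u\|_2$, $\|f\|_\infty\lesssim\|u\|_\infty\lesssim1$, and
\[
\|R\|_2\lesssim\|u\|_2\|u\|_\infty,\qquad\|R\|_{1,1}\lesssim\|u\|_2\|u\|_{1,2}.
\]
\end{lemma}

\begin{proof}
Put $\rho=\Delta(\nu-\nu_0)=\sigma(e^u-1)$. By (\ref{qprop}),
\begin{equation}\label{fourier}
\F(q_\nu-q_0)(k)=e^{\F\sigma(k)}\big(e^{\F\rho(k)}-1\big),\qquad k\in\mathbb Z.
\end{equation}
By (\ref{gap}) we have $|\F\sigma(k)|\le\pi$ and $|\F\rho(k)|\le\|\rho\|_1\le\pi+\Delta\lambda_0<2\pi$. The entire function $(e^z-1)/z$ has no zero in the compact disc $|z|\le\pi+\Delta\lambda_0$, so the modulus of (\ref{fourier}) is comparable to $|\F\rho(k)|$. Parseval's identity and (\ref{bounded}) now give
\[
\|f\|_2\approx\|q_\nu-q_0\|_2\approx\|\rho\|_2\approx\|u\|_2 .
\]

Next let $r=q_\nu/q_0-1$, so that $f=\log(1+r)$. Expanding the last exponential in (\ref{fourier}) shows that $r=T\sum_{m\ge1}\rho^{*m}/m!$. Let $\|\cdot\|$ be any of the norms $\|\cdot\|_p$, $\|\cdot\|_{1,p}$. Then $\|g*w\|\le\|g\|_1\|w\|$, and multiplication by a fixed $C^1$-function is bounded. Therefore $T$ is bounded for $\|\cdot\|$, and $\|\rho^{*m}\|\le\|\rho\|_1^{m-1}\|\rho\|$. By (\ref{bounded}), $u$ takes values in a fixed compact interval, and $r$ in a fixed compact subinterval of $(-1,\infty)$. It follows that
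\begin{equation}\label{chain}
\|r\|\lesssim\|\rho\|\lesssim\|u\|,
\end{equation}
and in particular $\|f\|_\infty\lesssim\|r\|_\infty\lesssim\|u\|_\infty\lesssim1$. Now write
\[
R=\big[\log(1+r)-r\big]+T\big(\sigma\,[e^u-1-u]\big)+T\sum_{m\ge2}\frac{\rho^{*m}}{m!}.
\]
Each square bracket has the form $\varphi(w)$, with $w=r$ or $w=u$, for a smooth $\varphi$ with $\varphi(0)=\varphi'(0)=0$. Thus $|\varphi(w)|\lesssim w^2$ and $|(\varphi(w))'|\lesssim|w||w'|$ pointwise, whence
\[
\|\varphi(w)\|_2\lesssim\|w\|_2\|w\|_\infty,\qquad\|\varphi(w)\|_{1,1}\lesssim\|w\|_2\|w\|_{1,2}.
\]
The series has norm at most $C\|\rho\|_1\|\rho\|$, so it obeys the same two bounds with $w=\rho$. An application of (\ref{chain}) finishes the proof.
\end{proof}

\subsection{Likelihood expansion}

Let $\tau=\|h\|_2+\eps$. Since $h$ and $b$ are orthogonal, (\ref{inverse}) and (\ref{b}) give
\begin{equation}\label{tau}
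\|h\|_2\le\|u\|_2\lesssim\tau,\qquad\|u\|_\infty\lesssim\sqrt D\,\tau,\qquad\|u\|_{1,2}\lesssim D\tau .
\end{equation}
By (\ref{law}) the density $d\PP_\nu/d\PP_0$ is proportional to $e^{f^\circ}$. It therefore equals $e^{f^\circ-\Gamma(f^\circ)}$, where $\Gamma(F)=\log\int e^Fd\PP_0$, and
\[
\ell_n(\nu)-\ell_n(\nu_0)=\sqrt n\,\GG(f^\circ)-n\Gamma(f^\circ).
\]
Here $f^\circ=Ah-Ab+R^\circ$, and $Ab$ does not depend on $v$. So the posterior density on $V_{B,J}$ is proportional to $e^{\Lambda_n(v)}$, where
\begin{equation}\label{Lambda}
\Lambda_n(v)=\sqrt n\,\langle S_n,Ah\rangle_\HH+\sqrt n\,\GG(R^\circ)-n\Gamma(f^\circ).
\end{equation}

\emph{The deterministic term.} Let $F\in\HH$ be bounded. Taylor's formula for $t\mapsto\Gamma(tF)$ shows that $2\Gamma(F)$ is the variance of $F$ under the law $e^{tF-\Gamma(tF)}\PP_0$, for some $t\in(0,1)$. The density of this law with respect to $\PP_0$ lies between $e^{-2\|F\|_\infty}$ and $e^{2\|F\|_\infty}$, and a variance is the minimal mean square distance to a constant. Hence
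\[
e^{-2\|F\|_\infty}\|F\|_\HH^2\le2\Gamma(F)\le e^{2\|F\|_\infty}\|F\|_\HH^2 .
\]
Take $F=f^\circ=Au+R^\circ$. Lemmas~\ref{lem:score}a) and~\ref{lem:lin} yield $\Gamma(f^\circ)\approx\|u\|_2^2$ and $2\Gamma(f^\circ)=\|Au\|_\HH^2+O(\|u\|_2^2\|u\|_\infty)$. In view of (\ref{tau}),
\begin{equation}\label{Gamma}
\|h\|_2^2\lesssim\Gamma(f^\circ)\lesssim\tau^2,\qquad\Gamma(f^\circ)=\tfrac12\|Ah-Ab\|_\HH^2+O\big(\sqrt D\,\tau^3\big).
\end{equation}

\emph{The stochastic terms.} Let $\xi_n=\sup_{t\in I}|\GG((-1/2,t])|$ be the Kolmogorov--Smirnov statistic. The measure $\GG$ has total mass zero, so integration by parts gives
\[
\GG(R^\circ)=-\int_IR'(t)\,\GG((-1/2,t])\,dt-R(0)\,\GG(\{0\}).
\]
Since $|\GG(\{0\})|\le2\xi_n$ and $|R(0)|\le\|R\|_{1,1}$, we obtain $|\GG(R^\circ)|\le3\xi_n\|R\|_{1,1}$, a form of Koksma's inequality. The Dvoretzky--Kiefer--Wolfowitz inequality $P(\xi_n>t)\le2e^{-2t^2}$, valid for i.i.d.\ samples from any law on the line \cite{M90}, and $E\|S_n\|_\HH^2=D$ show that the events
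\[
\Omega_n=\big\{\xi_n^2\le\log n,\ \|S_n\|_\HH^2\le D\log n\big\}
\]
have probability tending to one. On $\Omega_n$ we have, by Lemma~\ref{lem:lin} and (\ref{tau}),
\begin{equation}\label{stoch}
\sqrt n\,|\langle S_n,Ah\rangle_\HH|\lesssim n\eps\sqrt{\log n}\,\|h\|_2,\qquad\sqrt n\,|\GG(R^\circ)|\lesssim D\sqrt{n\log n}\,\tau^2=o(n\tau^2).
\end{equation}

\subsection{Comparison with the normal density}

We work on $\Omega_n$, with $n$ large. Let $\Pi_n=\Law(v|X)$, $\bar\Pi_n=\Law(\bar v|X)$, and
\[
\mathcal B=\{v\in V_J:\|v-v_{0,J}\|_2\le\eps\log n\}.
\]
For $l<J$ we have $a_l\gtrsim D^{-1}J^{-2}$, while $\eps\approx D^{-s}$. Thus $\eps\log n<\gamma a_l$, and $\mathcal B\subset V_{B,J}$ by Assumption~\ref{ass}.

We first show that both laws concentrate on $\mathcal B$. By (\ref{hsize}), $E\,\bar\Pi_n(\mathcal B^c)\lesssim(\log n)^{-2}$. If $v\in V_{B,J}\setminus\mathcal B$, then $\tau\le2\|h\|_2$ and both terms in (\ref{stoch}) are $o(n\|h\|_2^2)$. So (\ref{Lambda}) and (\ref{Gamma}) give
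\[
\Lambda_n(v)\le-cn\|h\|_2^2\le-cD\log^2n .
\]
On the ball $\|h\|_2\le\eps$ the same estimates give $\Lambda_n(v)\ge-CD\sqrt{\log n}$. As $V_{B,J}$ is bounded in $L^2$, its volume is at most $(C/\eps)^D\le n^D$ times the volume of that ball. Therefore
\[
\Pi_n(\mathcal B^c)\le\exp\big(D\log n+CD\sqrt{\log n}-cD\log^2n\big)\to0 .
\]

On $\mathcal B$ we have $\tau\le2\eps\log n$. In terms of $y=\sqrt n\,Ah\in\HH_J$, the estimates (\ref{Gamma}) and (\ref{stoch}) turn (\ref{Lambda}) into
\begin{equation}\label{local}
\Big|\Lambda_n(v)-\langle S_n,y\rangle_\HH+\tfrac12\|y-\sqrt n\,Ab\|_\HH^2\Big|\le\eta_n:=\frac{CD^2\log^3n}{\sqrt n}\to0 .
\end{equation}
For $y\in\HH_J$ the expression $\langle S_n,y\rangle_\HH-\frac12\|y-\sqrt nAb\|_\HH^2$ equals $-\frac12\|y-S_n-\theta_n\|_\HH^2$ up to a term not depending on $y$. By (\ref{hbar}) this is, again up to an additive constant, the logarithm of the Lebesgue density of $\bar\Pi_n$ at $v$. Hence the conditioned laws $\Pi_n(\cdot|\mathcal B)$ and $\bar\Pi_n(\cdot|\mathcal B)$ have densities whose ratio lies in $[e^{-2\eta_n},e^{2\eta_n}]$. Conditioning on $\mathcal B$ moves a probability measure, in total variation, by the mass it gives to $\mathcal B^c$. We conclude that, on $\Omega_n$,
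\[
\|\Pi_n-\bar\Pi_n\|_{TV}\le\Pi_n(\mathcal B^c)+\bar\Pi_n(\mathcal B^c)+e^{2\eta_n}-1=o_P(1),
\]
which proves the proposition.\qed

\section{Proof of Lemma \ref{lem:bias}}\label{sec:bias}

Let $w\in C^1(I)$. Since $P_Jb=0$,
\[
P_J(wb)(x)=\int_IK_J(x,y)\big(w(y)-w(x)\big)b(y)\,dy .
\]
The localisation of $K_J$, the bound (\ref{b}) and $1\in V_J$ therefore imply
\begin{equation}\label{comm}
\Big|\int_Iwb\Big|\le\|P_J(wb)\|_2\lesssim\|w'\|_\infty\,\eps/D .
\end{equation}
This is a simple case of the discrete commutator property \cite{Be99}; compare also \cite[Section~4.3]{NS19}. As $\sqrt n\,\eps/D=D^{-1/2}$, the choice $w=\nu_0$ bounds the second term in the lemma. For the first term it suffices, by Lemma~\ref{lem:score}a), to show that
\begin{equation}\label{cross}
|\langle Ah,Ab\rangle_\HH|\lesssim\|h\|_2\,\eps/D,\qquad h\in V_J .
\end{equation}
Recall that $T(\sigma h)\off$ has mean $\int_I\sigma h$ under $\PP_0$, and similarly for $b$. Thus
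\[
\langle Ah,Ab\rangle_\HH=e^{-\Delta\lambda_0}\int_IT(\sigma h)\,\big(\sigma b+q_0*(\sigma b)\big)-\int_I\sigma h\int_I\sigma b .
\]
By (\ref{comm}) with $w=\sigma$ and $w=q_0(x-\cdot)\sigma$, both $\int_I\sigma b$ and $\|q_0*(\sigma b)\|_\infty$ are $O(\eps/D)$. The terms containing them are hence of the order required in (\ref{cross}). There remains
\[
\int_IT(\sigma h)\,\sigma b=\big\langle h,P_J(\sigma^2b/q_0)\big\rangle+\int_Iw_hb,\qquad w_h=\frac{\sigma}{q_0}\,\big(q_0*(\sigma h)\big).
\]
As $\sigma$, $q_0$ and $1/q_0$ belong to $C^1(I)$, we have $\|w_h'\|_\infty\lesssim\|h\|_2$. Applying (\ref{comm}) with $w=\sigma^2/q_0$ and with $w=w_h$ proves (\ref{cross}).\qed

\section{Proof of Lemma \ref{lem:max}}\label{sec:max}

Bernstein's inequality (see Section~3.1 in \cite{GN16}) states that, for bounded $F\in\HH$ and $x>0$,
\[
P\big(|\GG(F)|>x\big)\le2\exp\Big(-\frac{x^2}{2\|F\|_\HH^2+\frac23\|F\|_\infty x/\sqrt n}\Big).
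\]
For $F=F_{lk}$ with $l\le D$, and $x=t\sqrt{l+2}$ with $t\ge1$, the denominator is at most $C(1+tD/\sqrt n)\lesssim t$. Hence
\[
P\big(|U(F_{lk})|>t\sqrt{l+2}\big)\le2e^{-ct(l+2)}
\]
for $U=\GG$ and $l\le D$. For $U=\WW$ the same holds for all $l$, by the Gaussian tail bound. The sum of these probabilities is at most $\sum_{l\ge-1}(2e^{-ct})^{l+2}$, which does not depend on $n$ and tends to zero as $t\to\infty$. In the remaining case $U=\GG$, $l>D$, we have $F_{lk}\in\HH_J$, and so
\[
\sup_{l>D,k}\frac{|\GG(F_{lk})|}{\sqrt{l+2}}=\sup_{l>D,k}\frac{|\langle S_n,F_{lk}\rangle_\HH|}{\sqrt{l+2}}\lesssim\frac{\|S_n\|_\HH}{\sqrt D}=O_P(1).
\]
This proves the first claim. For the second, fix $m$ and write
\[
\|(U(F_{lk}))\|_{\M(\omega)}\le\max_{l\le m,k}\frac{|U(F_{lk})|}{\omega_l}+\sup_{l>m}\frac{\sqrt{l+2}}{\omega_l}\,\sup_{l,k}\frac{|U(F_{lk})|}{\sqrt{l+2}}.
\]
The first term is $o_P(1)$ because $E\,U(F_{lk})^2=\|F_{lk}\|_\HH^2\to0$. Let $n\to\infty$ and then $m\to\infty$.\qed

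\end{document}
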